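\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\mathcal{R}_{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\stwo}{(S^2\times S^2)}
\newcommand{\sone}{(S^1\times S^3)}

\title[Real moment-angle manifolds of dimension four]{Real moment-angle manifolds associated to triangulations of $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the real moment-angle manifold of a triangulation of $S^3$ is diffeomorphic to a connected sum of copies of $S^1\times S^3$ and $S^2\times S^2$ if and only if its fundamental group is free. As a special case, every simply-connected four-dimensional intersection of coaxial quadrics is diffeomorphic to a connected sum of copies of $S^2\times S^2$. This settles a case left open by Gitler and L\'opez de Medrano.
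\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Real moment-angle manifolds are formed by reflecting a ball in the faces of a cell decomposition of its boundary. They arise as intersections of quadrics in real algebraic geometry, as finite covers of small covers in toric topology, and as quotients of Davis manifolds in the theory of Coxeter groups. A basic problem is to decide which of them are connected sums of products of spheres. In this paper, we solve this problem for products of two spheres in dimension four, where the usual tool, the smooth $h$-cobordism theorem, fails.

Let $K$ be a simplicial complex with vertex set $[m]=\{1,\ldots,m\}$. The \emph{real moment-angle complex} of $K$ is
\[\rk=\bigcup_{\sigma\in K}\{x\in[-1,1]^m : x_i=\pm1 \text{ for all } i\notin\sigma\}.\]
If $K$ triangulates $S^3$ then $\rk$ is a closed $PL$ $4$-manifold~\cite{Ca}, so it has a compatible smooth structure that is unique up to diffeomorphism. An important case is when $K$ is the boundary of the dual of a simple polytope $Q$. Write $Q=\{r\in\mathbb{R}^m : r_i\geq0,\ \Phi r=c\}$ for a matrix $\Phi$ and a vector $c$, with the $m$ facets given by $r_i=0$. Then $\rk$ is the \emph{intersection of coaxial quadrics}
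\[\mathcal{R}_Q=\{x\in\mathbb{R}^m : \Phi(x_1^2,\ldots,x_m^2)=c\}.\]

Connected sums of sphere products were found among intersections of quadrics by L\'opez de Medrano~\cite{LdM} and by Bosio and Meersseman~\cite{BM}. Gitler and L\'opez de Medrano~\cite[Theorem 1.3]{GLdM} proved that if $\mathcal{R}_Q$ is $(n-1)$-connected of dimension $2n$, with $n\geq3$, then it is diffeomorphic to such a connected sum. For $n=2$ they obtained only a homeomorphism, by way of Freedman's theorem, and stated that the smooth result should also be true. Recent progress has concerned the complex moment-angle manifold $\mathcal{Z}_K$. Membrillo Solis and Theriault~\cite{MST} determined its homotopy type for neighbourly spheres of odd dimension. Kovyrshina and Panov characterised the $3$-spheres for which it has the cohomology ring of a connected sum of sphere products~\cite{KP1}, and obtained diffeomorphisms for several families of starshaped spheres~\cite{KP2}. For a $3$-sphere, however, $\mathcal{Z}_K$ has dimension at least nine, and these methods do not determine the smooth type of $\rk$.

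A triangulation $K$ of $S^3$ is \emph{neighbourly} if any two vertices span an edge. This holds exactly when $\rk$ is simply-connected. Our first result settles the case left open in~\cite{GLdM}, and does not require $K$ to be polytopal. Throughout, the empty connected sum is $S^4$.

\begin{theorem}
\label{thm:introneighbourly}
If $K$ is a neighbourly triangulation of $S^3$ on $[m]$, then $\rk$ is diffeomorphic to the connected sum of $2^{m-6}(m^2-11m+32)-1$ copies of $S^2\times S^2$. In particular, this applies to every simply-connected four-dimensional intersection of coaxial quadrics.
\end{theorem}

We go on to remove the assumption on the fundamental group. A graph is \emph{chordal} if it has no induced cycle of length four or more. For $I\subseteq[m]$, let $K_I$ be the full subcomplex of $K$ on $I$, and write $b_j$ for the $j$-th Betti number.

\begin{theorem}
\label{thm:introchordal}
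Let $K$ be a triangulation of $S^3$ on $[m]$ with $e$ edges. The following are equivalent:
\begin{enumerate}
\item[(a)] $\rk$ is diffeomorphic to a connected sum of products of two spheres;
\item[(b)] $\pi_1(\rk)$ is a free group;
\item[(c)] the $1$-skeleton of $K$ is a chordal graph.
\end{enumerate}
In this case there is a diffeomorphism $\rk\cong p\sone\cs q\stwo$, where
\[p=\sum_{\emptyset\neq I\subseteq[m]}(b_0(K_I)-1),\qquad q=p-1+2^{m-5}(e-5m+16).\]
\end{theorem}

The equivalence of (b) and (c) is due to Panov and Veryovkin~\cite{PV}. Given (b), Kreck's stable classification~\cite{Kr} shows that (a) holds after adding some number of copies of $S^2\times S^2$. The content of Theorem~\ref{thm:introchordal} is that none are needed. To our knowledge even the homeomorphism is new in general, since the disc embedding theorem~\cite{FQ} is not available for non-abelian free groups.

Both results rest on a refinement of Fox's re-embedding theorem~\cite{Fo}. Regard $S^3$ as the equator of $S^4$.

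\begin{theorem}
\label{thm:introFox}
Let $N\subset S^3$ be a compact connected $3$-manifold with non-empty connected boundary. Then the inclusion of $N$ is isotopic in $S^4$ to an orientation preserving embedding $f\colon N\to S^3$ such that the closure of $S^3\setminus f(N)$ is a handlebody.
\end{theorem}

As in~\cite{GLdM}, we regard $\rk$ as the boundary of the product of one of its halves with an interval. Following Davis~\cite{Da}, we build this $5$-manifold one chamber at a time. The chambers are glued along regions that may be knotted, but Theorem~\ref{thm:introFox} shows that in the neighbourly case each one contributes only $2$-handles. In the chordal case the same method reduces the removal of a vertex to a comparison of two lists of relators. These can be exchanged a few at a time, using spare copies of $S^2\times S^2$, and a count shows that $\rk$ itself supplies enough of them.

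\section{Preliminary material}
\label{sec:prelim}

Manifolds are compact and $PL$. In dimensions at most five the $PL$ and smooth categories are equivalent~\cite{Ce,HM}, and we pass to the smooth category when discussing isotopies and framings. Write $X\cs a\stwo$ for the interior connected sum of $X$ with $a$ copies of $S^2\times S^2$. A closed $4$-manifold is \emph{standard} if it is diffeomorphic to a connected sum of copies of $S^1\times S^3$ and $S^2\times S^2$.
\medskip

\noindent
\textbf{Chordal graphs}.
A \emph{clique} in a graph is a set of pairwise adjacent vertices. A vertex is \emph{simplicial} if its neighbours form a clique, and \emph{dominating} if it is adjacent to every other vertex. By a theorem of Dirac~\cite{Di}, a chordal graph that is not complete has two non-adjacent simplicial vertices. A simplicial vertex in a graph that is not complete cannot be dominating.

\begin{lemma}
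\label{lem:graphcount}
Let $G$ be a chordal graph on $m$ vertices with no dominating vertex. If $s$ is the least degree of a simplicial vertex, then $m\geq s+1+2\sqrt{s}$.
\end{lemma}

\begin{proof}
Let $x$ be a vertex, and let $D$ be a component of the graph obtained by deleting $x$ and its neighbours. The set $D'$ of vertices outside $D$ that are adjacent to $D$ is a clique, as two non-adjacent members would lie on an induced cycle through $x$ and $D$. By Dirac's theorem, the graph induced on $D\cup D'$ has a simplicial vertex in $D$. This vertex is simplicial in $G$ and is neither equal nor adjacent to $x$.

Let $v_1,\ldots,v_r$ be a maximal set of pairwise non-adjacent simplicial vertices. Adjacent simplicial vertices have the same closed neighbourhood. Therefore $r\geq2$, and each of the other $m-r$ vertices is adjacent to at most $r-1$ of the $v_j$. Hence $rs\leq(m-r)(r-1)$, which gives $m\geq s+1+(r-1)+s/(r-1)\geq s+1+2\sqrt{s}$.
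\end{proof}

\noindent
\textbf{Colourings and reflections}.
Our induction leaves the class of triangulations, so we work in a more general setting. Let $P$ be a $4$-ball with boundary $S^3$. A \emph{colouring} $\F$ with finite set of \emph{colours} $S$ is a cover of $S^3$ by non-empty connected $3$-manifolds $F_i$, for $i\in S$, with the following local structure: near a point lying in exactly $k$ of the $F_i$, the ball $P$ and these $k$ sets are $PL$ homeomorphic to $\mathbb{R}^{4-k}\times[0,\infty)^k$ and its $k$ facets. The \emph{graph} of $\F$ has vertex set $S$, with $i$ adjacent to $j$ if $F_i\cap F_j\neq\emptyset$. It is connected. For $I\subseteq S$ let
\[N_I=\bigcup_{i\in I}F_i.\]
This is a $3$-manifold whose complement in $S^3$ is the interior of $N_{S\setminus I}$. Its components correspond to those of the graph induced on $I$.

For $J\subseteq S$ let $R_J=(P\times\mathbb{Z}_2^J)/\!\sim$, where $(x,g)\sim(x,h)$ if $g$ and $h$ differ only in coordinates $i$ with $x\in F_i$. This is a $4$-manifold whose boundary is the part lying over $N_{S\setminus J}$. In particular, $R(\F)=R_S$ is closed. The manifold $R_J$ is the union of the \emph{chambers} $P_I$, for $I\subseteq J$, where $P_I$ is the copy of $P$ indexed by the indicator vector of $I$. We always list the subsets of $J$ as $I_1=\emptyset,I_2,\ldots$ so that each comes after its proper subsets, and write $R_J^k$ for the union of the first $k$ chambers. Parts (a) to (c) below are well known; see~\cite{Da}.

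\begin{lemma}
\label{lem:chambers}
With this notation:
\begin{enumerate}
\item[(a)] $R_J^k$ is obtained from $R_J^{k-1}$ by gluing on $P$ along $N_{I_k}$;
\item[(b)] if $J$ is a clique then every $R_J^k$ is simply-connected;
\item[(c)] $H_*(R_J)\cong\bigoplus_{I\subseteq J}H_*(P,N_I)$;
\item[(d)] $R(\F)$ is orientable and spin, and has an orientation reversing involution.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i\in I$ then the copy of $F_i$ in $P_I$ lies in $P_{I\setminus i}$. Conversely, if $I'$ comes before $I$ then there is an $i\in I\setminus I'$, and $P_I\cap P_{I'}$ lies over $F_i$. This proves (a). If $J$ is a clique then $N_I$ is connected for $\emptyset\neq I\subseteq J$, so (b) follows from van Kampen's theorem.

Triangulate $P$ so that the $F_i$ are subcomplexes, let $\rho_i$ be the $i$-th generator of $\mathbb{Z}_2^J$, and let $\varepsilon_I=\prod_{i\in I}(1-\rho_i)$. For a simplex $\sigma$ of $P_\emptyset$, the chain $\varepsilon_I\sigma$ is zero if $\sigma\subseteq N_I$, and the remaining chains $\varepsilon_I\sigma$ form a basis for the chains on the orbit of $\sigma$. Thus $C_*(R_J)=\bigoplus_I\varepsilon_IC_*(P,N_I)$, proving (c).

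For $i\in I$, the involution $\rho_i$ acts by $-1$ on the summand indexed by $I$. Take $J=S$. The summand $H_4(P,N_S)\cong\mathbb{Z}$ shows that $R(\F)$ is orientable and that each $\rho_i$ reverses orientation. The group $H_2(R(\F))$ is generated by classes $z$ that are negated by some $\rho_i$, and these satisfy $z\cdot z=-z\cdot z=0$. So the intersection form is even. By (c), $H_1(R(\F))$ is torsion free, and so $R(\F)$ is spin.
\end{proof}

\noindent
\textbf{Real moment-angle manifolds}.
Let $K$ be a triangulation of $S^3$ on $[m]$. The intersection $\rk\cap[0,1]^m$ is a cone on $|K|$, and its face $x_i=0$ is the cell dual to the vertex $i$. These dual cells form a colouring $\F_K$ whose graph is the $1$-skeleton of $K$, and $R(\F_K)=\rk$. Here $N_I$ is a regular neighbourhood of $K_I$. If $K$ has $e$ edges then it has $e-m$ tetrahedra and $2(e-m)$ triangles. Lemma~\ref{lem:chambers}(c) and a count of cubes give
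\begin{equation}
\label{eq:betti}
b_1(\rk)=\sum_{\emptyset\neq I\subseteq[m]}(b_0(K_I)-1),\qquad \chi(\rk)=2^{m-4}(e-5m+16).
\end{equation}
The following was proved in~\cite[Theorem 3.2 and Corollary 4.4]{PV}.

\begin{theorem}
\label{thm:PV}
The group $\pi_1(\rk)$ is free if and only if the $1$-skeleton of $K$ is chordal. \qed
\end{theorem}

Since smooth structures are at issue, we check that the quadrics give the same one.

\begin{lemma}
\label{lem:quadrics}
If $K$ is the boundary of the dual of a simple $4$-polytope $Q$, then $\mathcal{R}_Q$ is diffeomorphic to $\rk$.
\end{lemma}

\begin{proof}
For $0\leq\tau\leq1$ let $Q_\tau$ be the set of $x\in[0,\infty)^m$ such that the vector with coordinates $(1-\tau)x_i+\tau x_i^2$ lies in $Q$. As $Q$ is simple, the columns of $\Phi$ indexed by the non-zero coordinates of a point of $Q$ span the column space of $\Phi$. Therefore the union of the sets $Q_\tau\times\{\tau\}$ is a compact manifold with corners, and its projection to $[0,1]$ is a submersion on the part lying over each face of $Q$. Hence there is a face preserving diffeomorphism from $Q_0=Q$ to $Q_1=\mathcal{R}_Q\cap[0,\infty)^m$. The union of the reflections of $Q$ in the coordinate hyperplanes is $PL$ homeomorphic to $\rk$. Extending the diffeomorphism by reflections gives a smooth triangulation of $\mathcal{R}_Q$ by $\rk$.
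\end{proof}

\noindent
\textbf{Surgery on circles}.
Let $X$ be a connected $4$-manifold with a spin structure, and let $T$ be a list of $|T|$ elements of $\pi_1(X)$. Represent them by disjoint circles in the interior of $X$. Each circle has exactly one framing for which the spin structure extends over the trace of the surgery. Let $X_T$ be the result of these surgeries. Homotopic collections of circles in a $4$-manifold are isotopic, so $X_T$ is well defined up to diffeomorphism relative to the boundary. Its fundamental group is the quotient of $\pi_1(X)$ by the normal closure of $T$. Surgery on a null homotopic circle forms the connected sum with an $S^2$-bundle over $S^2$, and only the trivial bundle is spin (see~\cite[Section 5.2]{GS}). Thus, if $r$ lies in the normal closure of $T$, then relative to the boundary
\begin{equation}
\label{eq:redundant}
X_{T\cup\{r\}}\cong X_T\cs\stwo.
\end{equation}
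The next lemma is the familiar Tietze exchange of relators, carried out in stages so that few summands are needed.

\begin{lemma}
\label{lem:exchange}
Let $T$ and $T'$ be the concatenations of lists $T_1,\ldots,T_n$ and $T'_1,\ldots,T'_n$ in $\pi_1(X)$. Suppose that for every $k$, the lists $T_1\cup\cdots\cup T_k$ and $T'_1\cup\cdots\cup T'_k$ have the same normal closure. If $t=|T|-|T'|\geq0$ and $a\geq|T_k|$ for all $k$, then relative to the boundary
\[X_T\cs a\stwo\cong X_{T'}\cs(a+t)\stwo.\]
\end{lemma}

\begin{proof}
Call a list \emph{mixed} if it is formed by choosing one of $T_k$ and $T'_k$ for each $k$. Induction on $k$ shows that every mixed list has the same normal closure as $T$. Let $\Theta$ be a mixed list that uses $T_k$, and let $\Theta'$ use $T'_k$ instead. By~\eqref{eq:redundant},
\[X_\Theta\cs|T'_k|\stwo\cong X_{\Theta\cup T'_k}\cong X_{\Theta'}\cs|T_k|\stwo.\]
So $T_k$ may be exchanged for $T'_k$, changing the number of copies of $S^2\times S^2$ by $|T_k|-|T'_k|$, provided that the resulting number is at least $|T_k|$. First make the exchanges for which $|T_k|\geq|T'_k|$, and then make the others. The number of copies rises from $a$ and then falls to $a+t$. It is never less than $a$, so every exchange is allowed.
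\end{proof}

\section{The effect of attaching a chamber in dimension five}
\label{sec:Fox}

We begin by proving Theorem~\ref{thm:introFox}. The induction is the usual one for Fox's theorem, as in~\cite{Fo,ST}. The additional point is that each re-embedding can be achieved by an isotopy in $S^4$.

\begin{proof}[Proof of Theorem~\ref{thm:introFox}]
Call an orientation preserving embedding of a submanifold of $S^3$ into $S^3$ \emph{admissible} if it is isotopic in $S^4$ to the inclusion. Restrictions and composites of admissible embeddings are admissible. The proof is by induction on the genus $g$ of $\partial N$. Let $E$ be the closure of $S^3\setminus N$. If $g=0$ then $E$ is a ball by Alexander's theorem. If $g>0$ then, by the loop theorem, $\partial N$ has a compressing disc $D$ in $E$ or in $N$. Every closed connected surface separates $S^3$. So cutting the relevant side along $D$ gives one or two pieces, each having connected boundary of genus less than $g$.

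First suppose that $D\subset E$. Then $E$ consists of a piece $E_1$, possibly a second piece $E_2$, and a $1$-handle. By induction, the closure of $S^3\setminus E_1$ has an admissible embedding $f_1$ whose complement is a handlebody. If there is no second piece, let $f=f_1|_N$. Otherwise, the closure of $S^3\setminus f_1(E_2)$ has an admissible embedding $f_2$ whose complement is a handlebody, and we let $f=f_2f_1|_N$. The complement of $f(N)$ consists of one or two handlebodies together with a $1$-handle, and is connected. It is therefore a handlebody.

Now suppose that $D\subset N$. Write $N=N'\cup h$, where $h=D^1\times D^2$ is a $1$-handle. By induction, each component of $N'$ has an admissible embedding whose complement is a handlebody. If there are two components, isotope their images into disjoint $3$-balls in $S^3$. Let $f'\colon N'\to S^3$ be the resulting embedding.

We claim that $f'$ is admissible. Only the case of two components needs proof. For both $f'$ and the inclusion, push the first component into the open upper hemisphere and the second into the open lower hemisphere. The two embeddings of the first component are isotopic in $S^4$. The track of a $2$-dimensional spine under this isotopy misses some point of the lower hemisphere, and after shrinking towards the spine so does the whole track. Pushing away from this point, we obtain an isotopy in the open upper hemisphere. The second component is treated in the same way, proving the claim.

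Extend $f'$ to an orientation preserving embedding $f\colon N\to S^3$ as follows. If $N'$ is connected, embed $h$ along a boundary parallel arc in the complementary handlebody. Otherwise, embed $h$ so as to form the boundary connected sum of the two images, with the complement being the boundary connected sum of the two handlebodies. In both cases the complement of $f(N)$ is a handlebody.

By the claim and isotopy extension, the inclusion of $N$ is isotopic in $S^4$ to an embedding $\tilde f$ that agrees with $f$ on $N'$, and we may assume that they agree near $N'$. The space $S^4\setminus f'(N')$ consists of two open hemispheres joined along the connected set $S^3\setminus f'(N')$, so it is simply-connected. Therefore the cores of $\tilde f(h)$ and $f(h)$ are homotopic relative to their ends in this space. As they are arcs in a $4$-manifold, they are isotopic, so we may assume that they coincide. The two embeddings of $h$ are then determined up to isotopy by two fields of $2$-frames in the normal bundle of the core. This bundle has rank three, so the fields differ by an element of $\pi_1(SO(3))\cong\mathbb{Z}_2$. The non-trivial element is realised by a full twist of $h$ about its core. After composing $f|_h$ with this twist if necessary, which does not change $f(N)$, the embeddings $\tilde f$ and $f$ are isotopic. Hence $f$ is admissible.
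\end{proof}

This is used to show that gluing on a thickened chamber requires no $3$-handles.

\begin{proposition}
\label{prop:handles}
Let $N\subset\partial P$ be a non-empty compact $3$-manifold with non-empty connected complement. Let $V^+$ be obtained from a $5$-manifold $V$ by gluing on $P\times[0,1]$ along an embedding $N\times[0,1]\to\partial V$. Then $V^+$ is obtained from $V$ by attaching $b_0(N)-1$ handles of index one, which join up the images of the components of $N$, followed by $b_1(N)$ handles of index two.
\end{proposition}

\begin{proof}
Suppose that $N^+\subset\partial P$ is obtained from $N$ by attaching a $j$-handle $h$. Split a collar $N^+\times[0,1]\times[0,\epsilon]$ off the ball $P\times[0,1]$. Gluing this collar to $V$ along $N\times[0,1]$ amounts to attaching the $j$-handle $h\times[0,1]\times[0,\epsilon]$. What remains is a ball glued along $N^+\times[0,1]$. So we may replace $N$ by $N^+$ at the cost of attaching one $j$-handle to $V$.

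Join the components of $N$ by $b_0(N)-1$ handles of index one. This changes neither $b_1(N)$ nor the connectedness of the complement, so we may assume that $N$ is connected. Then $\partial N$ is connected of genus $g=b_1(N)$.

The set $N\times[0,1]$ is a regular neighbourhood of $N$ in $S^4=\partial(P\times[0,1])$. By Theorem~\ref{thm:introFox}, a homeomorphism of $S^4$ carries it to $f(N)\times[0,1]$, and this homeomorphism extends over the $5$-ball. So, after changing the gluing map accordingly, we may assume that the complement of $N$ in $\partial P$ is a handlebody. Adding neighbourhoods of $g$ meridian discs turns $N$ into a $3$-ball. Thus, after $g$ handles of index two have been attached to $V$, it remains to glue on a $5$-ball along a $4$-ball. This does not change the manifold.
\end{proof}

\section{Real moment-angle manifolds associated to neighbourly spheres}
\label{sec:neighbourly}

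Proposition~\ref{prop:handles} applies to every chamber in one half of $R(\F)$ if there is a dominating colour.

\begin{theorem}
\label{thm:dominating}
Let $\F$ be a colouring whose graph has a dominating vertex. If $\pi_1(R(\F))$ is free, then $R(\F)$ is standard. In particular, $R(\F)$ is standard if the graph is complete.
\end{theorem}

\begin{proof}
Let $v$ be a dominating colour and let $W=R_{S\setminus v}$. Then $R(\F)$ is the double of $W$, so it is the boundary of $V=W\times[0,1]$. The manifold $V$ is spin since $W\subset R(\F)$. For $\emptyset\neq I\subseteq S\setminus v$, the set $N_{S\setminus I}$ is connected because $v\in S\setminus I$. By Lemma~\ref{lem:chambers}(a) and Proposition~\ref{prop:handles}, $V$ is obtained from a $5$-ball by attaching handles of index one and two. The number of $1$-handles is
\[p=\sum_{\emptyset\neq I\subseteq S\setminus v}(b_0(N_I)-1).\]
Since $N_I$ is connected whenever $v\in I$, Lemma~\ref{lem:chambers}(c) gives $p=b_1(R(\F))$.

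Attach the $1$-handles first. Then $R(\F)\cong X_T$, where $X=p\sone$ and $T$ lists the attaching circles of the $2$-handles. The map $\pi_1(X)\to\pi_1(X_T)$ is a surjection between free groups of rank $p$, so it is an isomorphism. Hence every member of $T$ is trivial, and~\eqref{eq:redundant} shows that $R(\F)\cong X\cs|T|\stwo$.

If the graph is complete then $R(\F)$ is simply-connected by Lemma~\ref{lem:chambers}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introneighbourly}]
By Theorem~\ref{thm:dominating}, $\rk$ is standard, and it is simply-connected. The number of summands follows from~\eqref{eq:betti} with $e=\binom{m}{2}$. If $\mathcal{R}_Q$ is simply-connected and $K$ is the boundary of the dual of $Q$, then Lemma~\ref{lem:quadrics} and~\eqref{eq:betti} imply that $K$ is neighbourly and $\mathcal{R}_Q\cong\rk$.
\end{proof}

\section{The effect of removing a simplicial colour}
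\label{sec:remove}

Let $\F$ be a colouring, and let $v$ be a colour that is simplicial but not dominating. Let $C$ be the set of neighbours of $v$, let $s=|C|$, and let $U=S\setminus(C\cup v)$. A \emph{recolouring of $F_v$} is a colouring $\F'$ with set of colours $S\setminus v$ such that $F'_i=F_i$ for $i\in U$, and $F_i\subseteq F'_i\subseteq F_i\cup F_v$ for $i\in C$. As $C$ is a clique, the graph of $\F'$ is obtained from that of $\F$ by deleting $v$. Objects associated to $\F'$ are marked with a prime. Define
\[t(\F')=1+\sum_{I\subseteq C}\big(\chi(N'_I)-\chi(N_I)\big).\]

Let $Z=R_C$ and $Z'=R'_C$. Since $F_v$ and $N_U$ are disjoint, $\partial Z=A\sqcup Y$, where $A$ lies over $N_U$ and $Y$ lies over $F_v$. Also, $\partial Z'=A$. We will compare
\[M=R_{C\cup v}\qquad\text{and}\qquad M'=Z'\cs(-Z').\]
The manifold $M$ is the double of $Z$ along $Y$, so $M$ and $M'$ have the same boundary, consisting of two copies of $A$.

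\begin{lemma}
\label{lem:assembly}
The manifold $R(\F)$ is the union of $\ell=2^{|U|}$ copies of $M$ that meet only in their boundaries. Replacing each of them by $M'$ gives
\[R(\F')\cs R(\F')\cs(\ell-1)\sone.\]
\end{lemma}

\begin{proof}
The copies of $M$ are the translates of $R_{C\cup v}$ by $\mathbb{Z}_2^U$. The identifications between their boundaries preserve the $v$-coordinate. So replacing each $M$ by two disjoint copies of $Z'$ gives two disjoint copies of $R(\F')$. Using $M'$ instead joins these by $\ell$ tubes, compatibly with an orientation. By Lemma~\ref{lem:chambers}(d), the orientations of the summands do not matter.
\end{proof}

Let $X$ be the oriented connected sum of the components of $A\times[0,1]$. List the subsets of $C$ as $I_1,\ldots,I_n$, where $n=2^s$.

\begin{proposition}
\label{prop:surgery}
There is a spin structure on $X$, and there are lists $T_1,\ldots,T_n$ and $T'_1,\ldots,T'_n$ in $\pi_1(X)$ with concatenations $T$ and $T'$, such that:
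\begin{enumerate}
\item[(a)] $M\cong X_T$ and $M'\cong X_{T'}$ relative to the boundary;
\item[(b)] $|T_k|=b_1(N_{I_k\cup U})$ and $|T|-|T'|=t(\F')$;
\item[(c)] for every $k$, the lists $T_1\cup\cdots\cup T_k$ and $T'_1\cup\cdots\cup T'_k$ have the same normal closure $\Lambda_k$;
\item[(d)] if $k>1$, $N_{I_k\cup U}$ is connected, and its fundamental group is normally generated by loops in $N_{I_k}$, then $\Lambda_k=\Lambda_{k-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the gluing regions}. Let $U_1,\ldots,U_r$ be the components of the graph induced on $U$, and let $C_j$ be the set of colours in $C$ adjacent to $U_j$. A component of $A$ is the union of the copies of some $N_{U_j}$ in those chambers $P_I$ for which $I\setminus C_j$ is a fixed set. Let $A_k=A\cap R_C^k$. Each subset of $C$ is listed after its proper subsets, and $N_{U_j}$ meets $F_i$ for all $i\in C_j$. Therefore $A_k$ meets each component of $A$ in a connected set or not at all.

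Attach an external collar to $Z$ along $A$. Let $Z_0$ be the collar, and let $Z_k$ be its union with $R_C^k$. Then $Z_k$ is obtained from $Z_{k-1}$ by gluing on $P$ along $N_{I_k\cup U}$. If $k>1$, one component of this region contains $N_{I_k}$. The other components are the sets $N_{U_j}$ with $C_j\cap I_k=\emptyset$, and these lie in distinct components of $A$ that are disjoint from $R_C^{k-1}$. So distinct components of the gluing region lie in distinct components of $Z_{k-1}$. All of this also holds for $Z'$, with the same sets $A_k$.

\emph{Step 2: the surgeries}. Let $M_k$ be the closure of the part of $\partial(Z_k\times[0,1])$ that does not lie over the outer end of the collar. Then $M_0\cong A\times[0,1]$ and $M_n\cong M$. The complement of $N_{I_k\cup U}$ is the interior of $N_{(C\setminus I_k)\cup v}$, which is non-empty and connected because $C\cup v$ is a clique. By Proposition~\ref{prop:handles} and Step~1, $M_k$ is obtained from $M_{k-1}$ by oriented connected sums of distinct components, followed by surgeries on $b_1(N_{I_k\cup U})$ circles. By general position, the balls and circles used at each stage can be moved off the earlier surgeries. So the connected sums may all be formed first. They give $X$, and the circles used at stage $k$ give a list $T_k$ in $\pi_1(X)$.

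For $Z'$, the complement of $N'_{I_k\cup U}$ is the interior of $N'_{C\setminus I_k}$, which is non-empty and connected for $k<n$. This gives lists $T'_1,\ldots,T'_{n-1}$ in the same way. The last chamber is glued along its whole boundary. Thus $Z'_{n-1}$ is $Z'$ with an open ball removed, and $M'_{n-1}\cong M'$. Let $T'_n$ be empty.

\emph{Step 3: the framings}. By Lemma~\ref{lem:chambers}, $Z$ and $Z'$ are simply-connected and spin. The two colourings agree outside $F_v$. So the complement in $Z$ of an open collar of $Y$ is also a submanifold of $Z'$. It is simply-connected and contains $A$. Therefore the spin structures on $Z$ and $Z'$ agree near $A$, and determine the same spin structure on $X$. This extends over all the handles in Step~2, proving (a).

In both cases $b_0(A)-1$ handles of index one are used. Comparing Euler characteristics gives $|T|-|T'|=\chi(Z)-(\chi(Z')-1)$. By Lemma~\ref{lem:chambers}(c) this equals $t(\F')$, proving (b).

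\emph{Step 4: the normal closures}. Let $\Lambda_k$ be the normal closure of $T_1\cup\cdots\cup T_k$, with $\Lambda_0$ trivial. Let $\Pi_k$ be the normal closure in $\pi_1(X)$ of all loops in $A_k\times\{0\}\subset\partial X$. We show that $\Lambda_k=\Pi_k$.

The handles in Step~2 have index at most two, so their duals have index at least three. Hence the inclusion $M_k\to Z_k\times[0,1]$ induces a bijection on components and isomorphisms on their fundamental groups. It follows that $\pi_1(X)/\Lambda_k$ is the free product of the fundamental groups of the components of $Z_k$. A loop in $A_k$ is null homotopic in $R_C^k$ by Lemma~\ref{lem:chambers}(b), so $\Pi_k\subseteq\Lambda_k$.

Conversely, by van Kampen's theorem and Step~1, $\Lambda_k/\Lambda_{k-1}$ is normally generated by loops in the gluing region $N_{I_k\cup U}$. This region lies in $R_C^{k-1}\cup A_k$. The space $R_C^{k-1}$ is simply-connected or empty, and meets each component of $A_k$ in a connected set or not at all. So every loop in $R_C^{k-1}\cup A_k$ is a product of conjugates of loops in $A_k$. By induction, $\Lambda_k\subseteq\Lambda_{k-1}\Pi_k=\Pi_k$.

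The same argument shows that the normal closure of $T'_1\cup\cdots\cup T'_k$ is $\Pi_k$ for $k<n$. For $k=n$ both normal closures are all of $\pi_1(X)$, since $Z$ and $Z'$ are simply-connected. This proves (c). Finally, the part $N_{I_k}$ of the gluing region lies in $R_C^{k-1}$, where all loops are null homotopic. This proves (d).
\end{proof}

Combining Proposition~\ref{prop:surgery} with Lemma~\ref{lem:exchange}, we obtain the following.

\begin{theorem}
\label{thm:split}
If $t(\F')\geq0$ and $a\geq b_1(N_{I\cup U})$ for all $I\subseteq C$, then there is a diffeomorphism relative to the boundary
\[M\cs a\stwo\cong M'\cs(a+t(\F'))\stwo.\]
\end{theorem}

\section{The choice of a recolouring}
\label{sec:choice}

To apply Theorem~\ref{thm:split} repeatedly, we need recolourings with $t(\F')\geq0$ and a bound for $a$ that does not grow. Let $\Gamma$ be the multigraph with vertex set $S$ that has one edge from $i$ to $j$ for each component of $F_i\cap F_j$. Define
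\[\mu(\F)=b_1(\Gamma)+\sum_{i\in S}b_1(F_i).\]
If $K$ has $m$ vertices and $e$ edges, then $\mu(\F_K)=e-m+1\leq\binom{m-1}{2}$.

\begin{lemma}
\label{lem:mu}
For every $I\subseteq S$ we have $b_1(N_I)\leq\mu(\F)/2$.
\end{lemma}

\begin{proof}
Let $\Gamma_I$ be the subgraph induced on $I$. A loop in $N_I$ can be moved off the triple intersections of the $F_i$, which have codimension two. So $H_1(N_I)$ is generated by the groups $H_1(F_i)$, for $i\in I$, and by lifts of cycles in $\Gamma_I$. As $\Gamma_I$ and $\Gamma_{S\setminus I}$ are disjoint, $b_1(N_I)+b_1(N_{S\setminus I})\leq\mu(\F)$. The two terms are equal by Alexander duality.
\end{proof}

The simplest recolouring absorbs one region into another. Let $C$ be a set of $s$ colours, and let $B=F_u$, where $u\notin C$ and all neighbours of $u$ lie in $C$. Let $\Sigma=\partial B$ and $\Sigma_i=\Sigma\cap F_i$ for $i\in C$. A \emph{corner} is a point lying in three of the $\Sigma_i$. Let $\nu$ be the number of corners, let $\nu_i$ be the number that lie in $\Sigma_i$, and set
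\[\kappa_i=\nu_i-4\chi(\Sigma_i).\]

\begin{lemma}
\label{lem:absorb}
We have $\sum_{i\in C}\kappa_i=\nu-4\chi(\Sigma)$. If $w$ is a neighbour of $u$, then replacing $F_w$ by $F_w\cup B$ and discarding $u$ gives a colouring. This does not increase $\mu$, and it changes $\sum_{I\subseteq C}\chi(N_I)$ by $2^{s-4}\kappa_w$.
\end{lemma}

\begin{proof}
For $I\subseteq C$ let $\Sigma_I=\bigcup_{i\in I}\Sigma_i$. Compute $\chi(\Sigma_I)$ by inclusion and exclusion, counting each arc in a double intersection by its two ends. A corner lying in exactly $j$ of the $\Sigma_i$ with $i\in I$ contributes $j-2\binom{j}{2}+4\binom{j}{3}$ to $4\chi(\Sigma_I)+\sum_{i\in I}\kappa_i$. This is $1$ for $j=1,3$ and $0$ for $j=0,2$. Hence
\[4\chi(\Sigma_I)=o(I)-\sum_{i\in I}\kappa_i,\]
where $o(I)$ is the number of corners for which $j$ is odd. Taking $I=C$ gives the first statement.

Average over the $2^{s-1}$ sets $I$ that contain $w$. Every corner involves a colour other than $w$, so the mean of $o(I)$ is $\nu/2$. The mean of $4\chi(\Sigma_I)$ is therefore $2\chi(\Sigma)-\kappa_w/2$. Absorbing $B$ changes $\chi(N_I)$ by $\chi(B)-\chi(\Sigma_I)$ if $w\in I$, and by zero otherwise. Since $\chi(B)=\chi(\Sigma)/2$, the total change is $2^{s-1}\kappa_w/8$.

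Merging two facets of an orthant preserves the $PL$ local model, so the result is a colouring. Suppose that $F_w\cap B$ has $k$ components. The Mayer--Vietoris sequence gives $b_1(F_w\cup B)\leq b_1(F_w)+b_1(B)+k-1$. In $\Gamma$, one of the corresponding $k$ edges is contracted, the others are deleted, and some parallel edges may be identified. So $b_1(\Gamma)$ falls by at least $k-1$, and $\mu$ does not increase.
\end{proof}

\begin{proposition}
\label{prop:recolour}
If $v$ is simplicial but not dominating, then $F_v$ has a recolouring $\F'$ with $t(\F')\geq0$ and $\mu(\F')\leq\mu(\F)$.
\end{proposition}

\begin{proof}
Take $B=F_v$ and let $C$ be the set of neighbours of $v$. Deleting a simplicial vertex does not disconnect a graph, so the complement of $F_v$ is connected. Hence $\Sigma$ is connected. By Lemma~\ref{lem:absorb}, absorbing $F_v$ into $F_w$ does not increase $\mu$ and gives
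\begin{equation}
\label{eq:t}
t(\F')=1+2^{s-4}\kappa_w.
\end{equation}
There are three cases.

If $\Sigma$ is not a sphere then $\sum\kappa_i\geq0$, so we may choose $w$ with $\kappa_w\geq0$.

Next, suppose that $\Sigma$ is a sphere and no component of any $\Sigma_i$ has more than one boundary circle. If $s=1$ then $\kappa_w=-8$ and $t(\F')=0$. Otherwise the components are $d$ discs, where $d\geq s$. Then $\sum\kappa_i=3\nu-4d$, and also $\sum\kappa_i=\nu-8$. So $\sum\kappa_i=2d-12\geq2s-12$. The largest $\kappa_w$ is an integer, and is therefore at least $-4$, $-2$, $-1$ or $0$ according as $s=2$, $s=3$, $s=4$ or $s\geq5$. In each case~\eqref{eq:t} is non-negative.

Finally, suppose that $\Sigma$ is a sphere and a component of some $\Sigma_{w_0}$ has more than one boundary circle. Choose a simple closed curve in the interior of this component that separates its boundary circles. By Alexander's theorem $F_v$ is a ball, so the curve bounds a disc in $F_v$. Add a neighbourhood of this disc to $F_{w_0}$ as a $2$-handle. The rest of $F_v$ consists of two disjoint balls $B_1$ and $B_2$, to which we give two new colours. The $2$-handle increases $\sum_{I\subseteq C}\chi(N_I)$ by $2^{s-1}$ and does not increase $b_1(F_{w_0})$. The connected multigraph $\Gamma$ gains one vertex and one edge. So $\mu$ does not increase.

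Each $B_j$ meets at least two colours in $C$. The numbers $\kappa_i$ for $\partial B_j$ have sum at least $-8$, and vanish for colours that do not meet $B_j$. So $B_j$ meets a colour $w_j$ with $\kappa_{w_j}\geq-4$. Absorb $B_j$ into $F_{w_j}$ for $j=1,2$. By Lemma~\ref{lem:absorb}, $\mu(\F')\leq\mu(\F)$ and $t(\F')\geq1+2^{s-1}-8\cdot2^{s-4}=1$.
\end{proof}

\section{Connected sum decompositions of real moment-angle manifolds}
\label{sec:chordal}

In this section Theorem~\ref{thm:introchordal} is proved. We first obtain a stable version with an explicit bound.

\begin{proposition}
\label{prop:stable}
Let $\F$ be a colouring with a chordal graph, and let $a\geq\mu(\F)/2$. Then the connected sum of any number of copies of $R(\F)$ with $a$ copies of $S^2\times S^2$ is standard.
\end{proposition}

\begin{proof}
The proof is by induction on the number of colours. If the graph is complete, apply Theorem~\ref{thm:dominating}. Otherwise choose a simplicial colour $v$, and a recolouring $\F'$ as in Proposition~\ref{prop:recolour}. Place the $a$ copies of $S^2\times S^2$ in one of the copies of $M$ from Lemma~\ref{lem:assembly}. By Lemma~\ref{lem:mu} and Theorem~\ref{thm:split}, this copy of $M$ can be replaced by $M'$ without decreasing the number of copies of $S^2\times S^2$. Move these summands to the next copy of $M$ and repeat, until every copy of $M$ in every copy of $R(\F)$ has been replaced. By Lemma~\ref{lem:assembly}, the result is a connected sum of copies of $R(\F')$, copies of $S^1\times S^3$, and at least $a$ copies of $S^2\times S^2$. The graph of $\F'$ is chordal and $a\geq\mu(\F')/2$, so this is standard by induction.
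\end{proof}

It remains to find the initial summands inside $\rk$. They come from the link of a simplicial vertex.

\begin{lemma}
\label{lem:summands}
Let $K$ be a triangulation of $S^3$, and let $v$ be a simplicial vertex of degree $s\geq5$ that is not dominating. Set $\alpha=(s-3)(s-4)/2$. Use the notation of Section~\ref{sec:remove} for $\F=\F_K$. Then:
\begin{enumerate}
\item[(a)] there is a recolouring $\F'$ with $\mu(\F')\leq\mu(\F_K)$, such that $t(\F')\geq1$ if $s\in\{5,6\}$ and $t(\F')>2^{s-4}$ if $s\geq7$;
\item[(b)] $b_1(N_{I\cup U})\leq\alpha$ for all $I\subseteq C$;
\item[(c)] $M\cong M^\circ\cs\alpha\stwo$ relative to the boundary, for some $4$-manifold $M^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The link $L$ of $v$ is a triangulation of $S^2$ on $C$, with $3s-6$ edges. So exactly $\binom{s}{2}-(3s-6)=\alpha$ pairs in $C$ are not edges of $L$.

For $B=F_v$ we have $\kappa_w=\deg_L(w)-4$. The average degree in $L$ is $6-12/s$. So some $w$ has $\kappa_w\geq0$, and some $w$ has $\kappa_w\geq1$ if $s\geq7$. Absorbing $F_v$ into $F_w$, part (a) follows from Lemma~\ref{lem:absorb} and~\eqref{eq:t}.

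By Alexander duality, $b_1(N_{I\cup U})=b_1(K_{J\cup v})$, where $J=C\setminus I$. Since $v$ is adjacent to every vertex of $J$, the group $H_1(K_{J\cup v})$ is generated by the $3$-cycles $vxy$ with $x,y\in J$. Such a cycle bounds if $xy$ is an edge of $L$. This proves (b).

Now let $\{x,y\}\subset C$ be a pair that is not an edge of $L$, and let $I_k=C\setminus\{x,y\}$. The complex $K_{\{v,x,y\}}$ is the boundary of a triangle, so $N_{I_k\cup U}$ is the exterior of a knot and $|T_k|=1$. A circle in $\partial F_v$ that separates the disjoint discs $F_v\cap F_x$ and $F_v\cap F_y$ is a meridian of this knot, and lies in $N_{I_k}$. A knot group is normally generated by a meridian. By Proposition~\ref{prop:surgery}(d), the single member of $T_k$ lies in the normal closure of the earlier lists. There are $\alpha$ such values of $k$, and the corresponding members can all be deleted from $T$ without changing its normal closure. Part (c) now follows from~\eqref{eq:redundant}.
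\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introchordal}]
Clearly (a) implies (b), and (b) is equivalent to (c) by Theorem~\ref{thm:PV}. If $\rk$ is standard, the values of $p$ and $q$ follow from~\eqref{eq:betti}. So it suffices to show that $\rk$ is standard when the $1$-skeleton $G$ of $K$ is chordal. We use induction on $m$.

If $G$ has a dominating vertex, apply Theorems~\ref{thm:PV} and~\ref{thm:dominating}. This includes the initial case $m=5$. So assume that $G$ has no dominating vertex, and let $v$ be a simplicial vertex of least degree $s$. Then $s\geq4$.

If $s=4$ then the link of $v$ is the boundary of a tetrahedron. This tetrahedron is not in $K$, as $K\neq\partial\Delta^4$. Replacing the star of $v$ by it gives a triangulation $K'$ of $S^3$ whose $1$-skeleton $G\setminus v$ is chordal. The manifold $\rk$ is the double of the complement of $2^{m-5}$ disjoint open $4$-cubes in $\mathcal{R}_{K'}$. Hence
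\[\rk\cong\mathcal{R}_{K'}\cs\mathcal{R}_{K'}\cs(2^{m-5}-1)\sone,\]
which is standard by induction.

Now suppose that $s\geq5$. By Lemma~\ref{lem:graphcount}, $|U|=m-1-s\geq5$. In particular, $m\geq11$, and $m\geq12$ if $s\geq6$. Take $\F'$ and $\alpha$ as in Lemma~\ref{lem:summands}, and write $t=t(\F')$. The manifold $\rk$ is the union of $\ell=2^{m-1-s}\geq32$ copies of $M$.

By Lemma~\ref{lem:summands}(c), the last copy of $M$ contains $\alpha$ summands $S^2\times S^2$. By Lemma~\ref{lem:summands}(b) and Theorem~\ref{thm:split}, these can be used to replace each of the other copies of $M$ by $M'$, gaining $t$ summands each time. Return the $\alpha$ summands to the last copy. This leaves $(\ell-1)t$ spare summands. We have $(\ell-1)t\geq\alpha$, because $\alpha\leq3$ for $s\leq6$ and $t>2^{s-4}\geq\alpha$ for $s\geq7$. So the last copy can be replaced as well. By Lemma~\ref{lem:assembly},
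\begin{equation}
\label{eq:final}
\rk\cong R(\F')\cs R(\F')\cs(\ell-1)\sone\cs\ell t\stwo.
\end{equation}

By Lemma~\ref{lem:summands}(a), $\ell t\geq2^{m-6}$ if $s\neq6$, and $\ell t\geq2^{m-7}$ if $s=6$. The number $\frac12\binom{m-1}{2}$ is at most $2^{m-6}$ for $m\geq11$, and at most $2^{m-7}$ for $m\geq12$. In all cases,
\[\ell t\geq\tfrac12\tbinom{m-1}{2}\geq\tfrac12\mu(\F_K)\geq\tfrac12\mu(\F').\]
The graph of $\F'$ is $G\setminus v$, which is chordal. Proposition~\ref{prop:stable} therefore implies that the right side of~\eqref{eq:final} is standard.
\end{proof}

\begin{remark}
The two non-polytopal $3$-spheres on eight vertices are the Br\"uckner sphere, which is neighbourly, and the Barnette sphere, which has one missing edge. Their real moment-angle manifolds are $31\stwo$ and $\sone\cs24\stwo$ respectively. Their complex moment-angle manifolds were identified in~\cite{KP2}.
\end{remark}

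\begin{remark}
Products of more than two spheres also occur. The join of a square and the boundary of a triangle gives $T^2\times S^2$, and the join of two squares gives $T^4$. Theorem~\ref{thm:introchordal} does not decide when $\rk$ is a connected sum involving these manifolds. One may ask whether the methods above extend to graphs that are built from complete graphs and these two types of pieces by gluing along cliques.
\end{remark}

\begin{thebibliography}{GLdM}

\bibitem[BM]{BM} F. Bosio and L. Meersseman, Real quadrics in $\mathbb{C}^n$, complex manifolds and convex polytopes, \emph{Acta Math.} \textbf{197} (2006), 53--127.

\bibitem[Ca]{Ca} L. Cai, On products in a real moment-angle manifold, \emph{J. Math. Soc. Japan} \textbf{69} (2017), 503--528.

\bibitem[Ce]{Ce} J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. \textbf{53}, Springer, 1968.

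\bibitem[Da]{Da} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[Di]{Di} G. A. Dirac, On rigid circuit graphs, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{25} (1961), 71--76.

\bibitem[Fo]{Fo} R. H. Fox, On the imbedding of polyhedra in $3$-space, \emph{Ann. of Math.} \textbf{49} (1948), 462--470.

\bibitem[FQ]{FQ} M. H. Freedman and F. Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[GLdM]{GLdM} S. Gitler and S. L\'opez de Medrano, Intersections of quadrics, moment-angle manifolds and connected sums, \emph{Geom. Topol.} \textbf{17} (2013), 1497--1534.

\bibitem[GS]{GS} R. E. Gompf and A. I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem[HM]{HM} M. W. Hirsch and B. Mazur, \emph{Smoothings of piecewise linear manifolds}, Annals of Math. Studies \textbf{80}, Princeton University Press, 1974.

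\bibitem[KP1]{KP1} V. Kovyrshina and T. Panov, Moment-angle manifolds corresponding to three-dimensional simplicial spheres, chordality and connected sums of products of spheres, arXiv:2408.04843.

\bibitem[KP2]{KP2} V. Kovyrshina and T. Panov, New families of moment-angle manifolds diffeomorphic to connected sums of products of spheres, arXiv:2609.19945.

\bibitem[Kr]{Kr} M. Kreck, Surgery and duality, \emph{Ann. of Math.} \textbf{149} (1999), 707--754.

\bibitem[LdM]{LdM} S. L\'opez de Medrano, Topology of the intersection of quadrics in $\mathbb{R}^n$, in \emph{Algebraic topology (Arcata, 1986)}, Lecture Notes in Math. \textbf{1370}, Springer, 1989, 280--292.

\bibitem[MST]{MST} A. Membrillo Solis and S. Theriault, Moment-angle manifolds associated to neighbourly triangulations of spheres, arXiv:2605.01396.

\bibitem[PV]{PV} T. Panov and Ya. Veryovkin, Polyhedral products and commutator subgroups of right-angled Artin and Coxeter groups, \emph{Sb. Math.} \textbf{207} (2016), 1582--1600.

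\bibitem[ST]{ST} M. Scharlemann and A. Thompson, Surfaces, submanifolds, and aligned Fox reimbedding in non-Haken $3$-manifolds, \emph{Proc. Amer. Math. Soc.} \textbf{133} (2005), 1573--1580.

\end{thebibliography}

\end{document}
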